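# Darboux transformation and resolution into soliton-cnoidal waves for the shallow water wave equation

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonlocal symmetry of the shallow water wave (SWW) equation of Ablowitz-Kaup-Newell-Segur (AKNS) type generates exact solutions in which solitons ride on a cnoidal wave. We prove that these special solutions describe the long-time behaviour of general ones. An $n$-soliton-cnoidal wave is perturbed by a function in $H^1(\mathbb R)$ of any size, subject only to one non-resonance condition. The solution is then global and bounded. On windows of any fixed length, uniformly in their position, it approaches the family of cnoidal waves carrying at most three solitons. The total number of solitons may be infinite, and their velocities are found explicitly. We also prove a uniformly local stability theorem for the $n$-soliton-cnoidal waves. No weighted decay is assumed, and the results hold for classical solutions of the Korteweg-de Vries (KdV) equation as well.

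## 1. Introduction

Long waves on a shallow layer of water are governed, at different levels of approximation, by several integrable equations. One of them is the SWW-AKNS equation [2]

$$u_{xxxt}+2\beta u_xu_{xt}+\beta u_tu_{xx}-u_{xt}-u_{xx}=0,\qquad \beta\neq0. \tag{1}$$

Its point symmetries and reductions were studied by Clarkson and Mansfield [3].

Nonlocal symmetries give further solutions. Following the treatment of KdV in [4], Chen, Ma and Hu [1] localized the squared eigenfunction symmetry of (1). They obtained an $n$-fold binary Darboux transformation and, by similarity reduction, one soliton on a cnoidal wave. For KdV, solitons on periodic backgrounds have a long history [5, 6, 7], and the binary transformation has a continuous version [8]. These constructions do not say whether such waves emerge from general initial data.

The closest answers concern KdV. The emergence of solitons from rapidly decaying data is classical [9]. Mikikits-Leitner and Teschl [10] found detailed asymptotics for perturbations of finite-gap solutions with weighted decay. Bukieda and de Rijk [11] recently proved modulational stability of the pure cnoidal wave under perturbations that are small in $H^2$. Without weights there may be infinitely many solitons and embedded singular spectrum. Rybkin [12] has constructed an inverse scattering transform for such data on zero background. We know of no resolution theorem for large unweighted data, for either equation and on either background.

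In this paper we prove such a theorem (Theorem 4). The main step is to show that every space-time limit of the solution is reflectionless. Remling [13] proved this for spatial shifts and raised the question for Toda-type flows [14], and Kotani [15] treated KdV for special data. We use an outer factorization of the ratio of the two Weyl solutions, which requires only a local Szegő condition.

Section 2 identifies the reflectionless waves with those given by the Darboux transformation. Section 3 constructs the perturbed solution and shows that its limits are reflectionless. Section 4 derives the soliton velocities, the resolution and the stability. The last section discusses the scope of the results.

## 2. Lax pair, Darboux transformation and reflectionless waves

With $q=-\beta u_x/2$ and $r=1-\beta u_t$, Eq. (1) becomes

$$q_t=\tfrac12r_x,\qquad (r_{xx}-2qr)_x=(2q+1)r_x, \tag{2}$$

and $u$ is recovered by quadrature. The Lax pair is

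$$-\psi_{xx}+q\psi=z\psi,\qquad \psi_t=B\psi_x-\tfrac12B_x\psi,\qquad B=-\frac{r}{4z+1}. \tag{3}$$

The KdV equation $q_t=6qq_x-q_{xxx}$ has the same pair with $B=2q+4z$.

All potentials below are real. For bounded $q$, let $H_q=-\partial_x^2+q$, and let $\psi_\pm$ be the Weyl solutions, square integrable at $\pm\infty$. Put

$$m_\pm=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad g=-\frac1{m_++m_-},\qquad \xi(x;E)=\frac1\pi\arg g(x;E+i0).$$

Thus $g$ is the diagonal Green's function. We use three standard facts; see in particular [13, 16].

**(A)** The functions $m_\pm$ and $g$ are Herglotz in $z$. On bounded subsets of $\mathbb C_+$ we have $|m_\pm|+|g|+|g|^{-1}\le C/\operatorname{Im}z$. As $z\to i\infty$, $1/g=2\sqrt{-z}\,(1+O(1/|z|))$. These bounds are uniform in $x$ and for $\|q\|_\infty$ bounded. If $q_n\to Q$ weak* in $L^\infty$, the resolvents converge strongly and $m_\pm$ converge locally uniformly in $(x,z)$. Hence $\xi_n(y_n;\cdot)\to\xi_Q(y;\cdot)$ weak* whenever $y_n\to y$.

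**(B)** A point $z$ lies outside $\sigma(H_q)$ exactly when the system for $(\psi,\psi')$ has an exponential dichotomy. The Green's kernel and its first derivatives are then $O(e^{-\delta|x-y|})$, with constants controlled by $\|q\|_\infty$, $|z|$ and $\operatorname{dist}(z,\sigma(H_q))$.

**(C)** If $q$ is also continuous and $E_*=\inf\sigma(H_q)$, then [16]

$$q(x)=E_*+\lim_{\epsilon\downarrow0}\int_{E_*}^\infty e^{-\epsilon E}\,(1-2\xi(x;E))\,dE. \tag{4}$$

The second equation in (2) has the solutions $\psi_+^2$, $\psi_-^2$ and $\psi_+\psi_-$ at $z=-1/4$. Under the *non-resonance condition* $-1/4\notin\sigma(H_q)$, its bounded solutions are therefore $r=\gamma(t)g(x;-1/4)$. The factor $\gamma$ only reparametrizes time, and we set $\gamma=1$. The Cauchy problem for (1) is thus

$$q_t=\tfrac12\,\partial_xg(x;-\tfrac14). \tag{5}$$

Up to a drift and a rescaling of time, this is one of the flows used by Killip and Vişan [17].

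For almost every real $E$, define the modulus $R$ of the reflection coefficient and its entropy $\mathcal L$ by

$$R=\left|\frac{\overline{m_+}+m_-}{m_++m_-}\right|,\qquad \mathcal L=-\log(1-R^2)=\log\frac{|m_++m_-|^2}{4\operatorname{Im}m_+\operatorname{Im}m_-}. \tag{6}$$

Where $R<1$, put $w=-(\overline{m_+}+m_-)/(2i\operatorname{Im}m_+)$. Then $g=i/[2(1-w)\operatorname{Im}m_+]$, so

$$R=\left|\frac w{1-w}\right|,\qquad \xi=\frac12-\frac1\pi\arg(1-w),\qquad |1-2\xi|\le\frac2\pi\arcsin R\le R. \tag{7}$$

The last bound goes back to [18].

A potential is *reflectionless* on a set $\Sigma$ if $R=0$ almost everywhere on $\Sigma$. For this it suffices that $\xi(x;\cdot)=1/2$ almost everywhere on $\Sigma$, for each $x$. Indeed, with the real fundamental solutions $f_1,f_2$ at $x=0$,

$$g(x)/g(0)=(f_1+m_+f_2)(f_1-m_-f_2)$$

is then real for all rational $x$. Hence $m_+-m_-$ is real, while $m_++m_-$ is imaginary, and so $R=0$.

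**The cnoidal seed.** Fix $e_1<e_2<e_3$, let $\Sigma=[e_1,e_2]\cup[e_3,\infty)$, and set

$$p=e_1+e_2+e_3-2\mu,\qquad \mu(x)=e_3-(e_3-e_2)\operatorname{sn}^2\!\Big(\sqrt{e_3-e_1}\,x,\sqrt{\tfrac{e_3-e_2}{e_3-e_1}}\Big).$$

We also allow the zero background, for which all $e_i$ vanish and $p=\mu=0$. In both cases

$$g_p=\frac{\mu-z}{2Y(z)},\qquad Y(z)=\sqrt{(e_1-z)(e_2-z)(e_3-z)},$$

where $Y$ is analytic off $\Sigma$ and positive on $(-\infty,e_1)$. The potentials that have spectrum $\Sigma$ and are reflectionless on it are exactly the translates of $p$ [19].

Substitution shows that $p(x-ct)$ is a solution, and that $B_p/(2g_p)=-c/(2g_p)-\Theta$, where

$$\text{SWW: }\ c=\frac1{8Y(-1/4)},\quad \Theta=\frac{cY(z)}{z+1/4};\qquad\quad \text{KdV: }\ c=-2\sum e_i,\quad \Theta=4Y(z). \tag{8}$$

Let $\langle\cdot\rangle$ denote the mean over a period. Then $K=\langle1/(2g_p)\rangle$ is the Floquet exponent, and $K'=-\langle g_p\rangle$ [20]. Its real part $\kappa$ is continuous on $\mathbb C$, zero on $\Sigma$, and positive and harmonic elsewhere. On $\mathbb R\setminus\Sigma$ it is given by the first formula below, and we define $V$ by the second:

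$$\kappa'(E)=\frac{E-\langle\mu\rangle}{2Y(E)},\qquad V(E)=c+\frac{\Theta(E)}{\kappa(E)}. \tag{9}$$

**The Darboux transformation.** Let $Q$ be bounded and let $\phi$ be a real solution at energy $E$. Let $\tau>0$ satisfy $\tau'=\nu\phi^2$ with $\nu=\pm1$. The finite form of the symmetry $\phi^2$ is the double commutation [21]

$$\hat Q=Q-2(\log\tau)'',\qquad \hat f=f-\frac{\nu\phi\,(\phi f'-\phi'f)}{(E-z)\tau},\qquad \hat\phi=\frac\phi\tau. \tag{10}$$

It maps solutions $f$ at $z\ne E$ to solutions and preserves their Wronskians. We use two choices:

- (a) $E\notin\sigma(H_Q)$, $\phi$ decays at $-\infty$, and $\tau=1+\int_{-\infty}^x\phi^2$.
- (b) $E$ is an isolated eigenvalue, $\phi$ is its normalized eigenfunction, and $\tau=\int_x^\infty\phi^2$.

In both cases $\tau(x)$ dominates $\int\phi^2$ over a unit interval adjacent to $x$, so $\phi^2+\phi'^2\le C\tau$. Thus $\hat Q$ is bounded, and $(f,f')\mapsto(\hat f,\hat f')$ is a bounded unimodular matrix, real for real $z$. It preserves the Weyl solutions, $R$, and the spectrum away from $E$.

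Since $\hat\phi^2=-\nu(1/\tau)'$, choice (a) inserts the eigenvalue $E$ and choice (b) deletes it. In case (b), $1+\int_{-\infty}^x\hat\phi^2=1/\tau$, so (a) undoes (b).

To iterate (a), put $I_{jk}=\int_{-\infty}^x\phi_j\phi_k$. Differentiation shows that the step with $\phi_1$ replaces $I_{jk}$ by $I_{jk}-I_{1j}I_{1k}/(1+I_{11})$, which is a Schur complement. Starting from a cnoidal wave, $n$ steps therefore give

$$p(x-\theta)-2\partial_x^2\log\det\big(\delta_{jk}+I_{jk}(x)\big)_{j,k=1}^n. \tag{11}$$

Here $\phi_j\neq0$ is a real solution for $p(x-\theta)$ at $E_j\notin\Sigma$ that decays at $-\infty$. This is Theorem 2 of [1] with a cnoidal seed. (The off-diagonal entries are printed there with the opposite sign, which matters only for $n\ge3$.)

Let $\mathcal S(F)$ be the family (11) with $F=\{E_1,\dots,E_n\}$, and let $\mathcal S$ be the union over all finite $F$, including $F=\emptyset$. Deleting and reinserting the eigenvalues one at a time proves the following essentially classical statement (compare [6, 21]).

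**Theorem 1.** *A bounded potential belongs to $\mathcal S(F)$ if and only if it is reflectionless on $\Sigma$ and has spectrum $\Sigma\cup F$.*

## 3. Perturbed waves and their reflectionless limits

From now on

$$q_0=b+v,\qquad b\in\mathcal S,\qquad v\in H^1(\mathbb R).$$

By Weyl's theorem, $\sigma(H_{q_0})$ consists of $\Sigma$ and finitely or infinitely many isolated simple eigenvalues $E_j$. For SWW we assume $-1/4\notin\sigma(H_{q_0})$. For KdV we consider any classical solution $q\in C(\mathbb R;C_b^3)\cap C^1(\mathbb R;C_b)$ with this initial value. Such a solution exists, for example, when $v\in H^\infty$ [27].

**Bounds on the reflection coefficient.** We claim that, for compact $J\subset\operatorname{int}\Sigma$ and some large $A$,

$$\int_J\mathcal L\,dE\le C_J\|v\|_{H^1}^2,\qquad \int_A^\infty E^{3/2}\mathcal L\,dE\le C\|v\|_{H^1}^2. \tag{12}$$

The constants are uniform for $v$ in bounded subsets of $H^1$. The method is that of Deift and Killip [22] and Killip [23].

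First take $v\in C_c^\infty$. With $G_\eta=(H_{b+\eta v}-z)^{-1}$, put

$$D(z)=\log{\det}_2(1+vG_0)=-\int_0^1\eta\operatorname{tr}(vG_\eta vG_0)\,d\eta. \tag{13}$$

Let $E_-$ be a lower bound for all $b+\eta v$. The Hilbert-Schmidt inequality gives, for bounded $z$,

$$|D(z)|\le C\|v\|_2^2\,\operatorname{dist}(z,[E_-,\infty))^{-2}. \tag{14}$$

Let $f_\pm$ be the solutions for $b+v$ that equal the Weyl solutions $\psi_\pm$ of $b$ near $\pm\infty$. With $W$ the Wronskian, the Jost-Pais formula [24] reads

$$e^{D}=\frac{W(f_+,f_-)}{W(\psi_+,\psi_-)}\exp\Big(-\int vg_b\,dx\Big).$$

On $\operatorname{int}\Sigma$, $\psi_-$ is proportional to $\overline{\psi_+}$ and $g_b$ is imaginary. Also $W(f_\pm,\overline{f_\pm})=W(\psi_\pm,\overline{\psi_\pm})$. By (6), $D$ is therefore continuous up to $\operatorname{int}\Sigma$, where

$$2\operatorname{Re}D=\mathcal L\ge0.$$

Extend $0\le\chi\in C_c^\infty(\operatorname{int}\Sigma)$ to a compactly supported function on $\mathbb C$ with $\bar\partial\chi=O(|\operatorname{Im}z|^2)$. Stokes' formula and (14) give $|\int\chi D\,dE|\le C\|v\|_2^2$. This is the first bound in (12).

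For the second, write $z=k^2$ with $\operatorname{Im}k\ge0$. The seed has $m_\pm=(-Y\pm\mu'/2)/(\mu-z)=ik+O(1/|k|)$. By (10), the kernel of $G_0$ is $O(1/|k|)$ on the support of $v$. Thus $D(k^2)=O(|k|^{-2})$ at infinity, for each fixed $v$.

At $z=-s^2$ let $G=(-\partial_x^2+s^2)^{-1}$. For large $s$,

$$\|vG\|_{HS}^2=\frac{\|v\|_2^2}{4s^3},\qquad \|v(G_\eta-G)\|_{HS}\le \frac C{s^{2}}\|vG\|_{HS},\qquad \operatorname{tr}(vGvG)=\frac1s\int\frac{|\hat v(\omega)|^2}{\omega^2+4s^2}\,d\omega,$$

where $\hat v$ is the unitary Fourier transform. Hence

$$D(-s^2)=-\frac{\|v\|_2^2}{8s^3}+O\big(s^{-5}\|v\|_{H^1}^2\big). \tag{15}$$

Fix $k_0$ with $k_0^2>|E_-|+|e_3|+1$. Choose a smooth $\chi(k)$ that vanishes for $|k|\le k_0$, equals $1$ for large $|k|$, is nonnegative on $\mathbb R$, and has $\bar\partial\chi=O(|\operatorname{Im}k|^2)$. Apply the Cauchy-Green formula in the upper half-plane to

$$\chi(k)\,D(k^2)\,\frac{k^4}{(1+k^2/s^2)(1+k^2/4s^2)}.$$

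The area term is $O(\|v\|_2^2)$ by (14). The residues contribute $\frac{4\pi}3s^5[D(-s^2)-8D(-4s^2)]$, which is $O(\|v\|_{H^1}^2)$ by (15). Taking real parts and letting $s\to\infty$ gives the second bound by monotone convergence.

For general $v$, approximate in $H^1$, so that $m_\pm$ converge. Against a nonnegative weight in $C_c$, the integral of $\log|m_++m_-|$ converges, and the integrals of $-\log\operatorname{Im}m_\pm$ are lower semicontinuous [25, Section 5]. So (12) persists. Since $R^2\le\mathcal L$, it implies

$$\int_N^\infty R\,dE\le CN^{-1/4}\|v\|_{H^1},\qquad N\ge A. \tag{16}$$

**The global solution.** By (B) and the resolvent identity, the right side of (5) is locally Lipschitz in $C_b(\mathbb R)$. So (5) has a unique local solution, with a lifespan controlled by $\|q\|_\infty$ and $\operatorname{dist}(-1/4,\sigma(H_q))$.

Write (3) as a first-order system for $(\psi,\psi_x)$. It is compatible by (2). Its fundamental matrix $T(x,t;z)$, with $T(0,0;z)=I$, is unimodular, analytic for $z\ne-1/4$, and real for real $z$. The matrix of the $t$-equation is bounded in $x$, locally uniformly in $t$. The evolution therefore preserves dichotomies and Weyl solutions, and hence the spectrum.

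The function $R$ is the modulus of a ratio of two Wronskians, so it is independent of $(x,t)$, as observed in [26, 14]. Now (4), (7) and (16) give

$$|q(x,t)-E_*|\le\big|[E_*,\infty)\setminus\Sigma\big|+\int_\Sigma R\,dE<\infty. \tag{17}$$

The local solution thus continues indefinitely, and we have proved the following.

**Theorem 2.** *Equation (5) has a unique solution $q\in C^1(\mathbb R;C_b)$ with $q(0)=q_0$. It is bounded on $\mathbb R^2$, and both $\sigma(H_q)$ and $R$ are conserved. The bound and the conservation laws also hold for the KdV solution.*

**Limit profiles.** Every sequence $q_n=q(x_n+\cdot,t_n)$ has a weak* convergent subsequence. If $y_n\to y$, then (A), (4) and the uniform tail bound (16) show that $q_n(y_n)$ converges to a number depending only on $y$. So the convergence is locally uniform. When $\rho_n=|x_n|+|t_n|\to\infty$, we call the limit $Q$ a *limit profile*.

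Evolve the normalized eigenfunction $\psi_j$ of $E_j$ by (3). Then

$$\frac d{dt}\int\psi_j^2\,dx=-2\int B_x\psi_j^2\,dx=0.$$

Indeed, $B_x$ is a multiple of $q_t$ for SWW and of $q_x$ for KdV, and neither variation of $q$ moves $E_j$. Define the position of the $j$-th soliton by

$$X_j(t)=\int x\,\psi_j(x,t)^2\,dx.$$

Integrating the resolvent around $E_j$ and using (B) gives $|\psi_j(x,t)\psi_j(y,t)|\le Ce^{-\delta|x-y|}$, uniformly in $t$. Take for $y$ a point where $|\psi_j|$ attains its maximum $a$. Then

$$\psi_j^2\le a^{3/2}\big(Ca^{-1}e^{-\delta|x-y|}\big)^{1/2},$$

and integration in $x$ bounds $a$ from below. It follows that $|X_j-y|\le C$, and that for all $t$

$$|\psi_j(x,t)|\le C_je^{-\delta_j|x-X_j(t)|},\qquad \big|(\psi_j,\psi_{j,x})(X_j(t),t)\big|\ge C_j^{-1}. \tag{18}$$

Pass to a subsequence along which each $x_n-X_j(t_n)$ converges or tends to $\pm\infty$. Under strong resolvent convergence the spectrum cannot grow, and the Riesz projections at $E_j$ converge strongly. By (18),

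$$\sigma(H_Q)\setminus\Sigma=\{E_j:\ x_n-X_j(t_n)\text{ converges}\}. \tag{19}$$

**Disappearance of the reflection.** A superscript $0$ denotes the value at $(x,t)=(0,0)$. Let $\Psi_\pm=T_{11}\pm T_{12}m_\pm^0$ be the evolved Weyl solutions, and put $\Phi=\Psi_+/\Psi_-$. For $z\in\mathbb C_+$, Eq. (3) gives

$$\Psi_+\Psi_-=\frac g{g^0},\qquad d\log\Phi=-\frac{dx+B\,dt}{g}. \tag{20}$$

By (A) and Theorem 2, on bounded subsets of $\mathbb C_+$ away from the pole of $B$,

$$|\log\Phi(x,t;z)|\le C\,\frac{|x|+|t|}{\operatorname{Im}z}. \tag{21}$$

For almost every $E\in\Sigma$, the Wronskians $|\Psi_\pm|^2\operatorname{Im}m_\pm$ and $\overline{\Psi_+}\Psi_-(\overline{m_+}+m_-)$ do not depend on $(x,t)$. Moreover, (6) gives $|\log(\operatorname{Im}m_+/\operatorname{Im}m_-)|\le\mathcal L+\log4$. Therefore

$$w=w^0\Phi,\qquad \big|\log|\Phi|\big|\le\mathcal L+\log4\qquad\text{a.e. on }\Sigma. \tag{22}$$

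Let $Q$ be a limit profile and $\Phi_n=\Phi(x_n,t_n;\cdot)$. By (21), we may assume that $\rho_n^{-1}\log\Phi_n\to\Lambda$ locally uniformly in $\mathbb C_+$.

*Step 1. If $\Lambda$ is not constant, then $Q$ is reflectionless on $\Sigma$.*

Take a disc whose closed diameter $J$ lies in $\operatorname{int}\Sigma$, and let $\Omega$ be its upper half. We have

$$\Psi_\pm=T_{11}\pm T_{12}m_\pm^0,\qquad 1/\Psi_\pm=T_{22}\mp T_{12}m_\pm.$$

Every Herglotz function $m$ satisfies $|m|^{1/2}\le\sqrt2\operatorname{Re}\sqrt{-im}$. So $\Psi_\pm$ and $1/\Psi_\pm$ belong to the Hardy class of exponent $1/2$ on $\Omega$. Consequently $\Phi_n$ is outer: $\log|\Phi_n|$ is the Poisson integral of its boundary values. Embedded singular spectrum does not affect this conclusion.

Split $\log|\Phi_n|=U_n+h_n$ into the contributions of $J$ and of the arc. By (22), $|U_n|\le U$, where $U$ is the Poisson integral of $(\mathcal L+\log4)\mathbf 1_J$. This is finite by (12), and it does not depend on $n$.

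The Poisson kernel of $\Omega$ on the arc is $P(z,\zeta)-P(z,\bar\zeta)$, where $P$ is the kernel of the disc. It is $O(\operatorname{Im}\zeta)$, locally uniformly for $z$ in the disc. By (21), the functions $h_n/\rho_n$ thus extend to locally bounded harmonic functions on the disc, odd in $\operatorname{Im}z$. They converge, with derivatives, to an odd harmonic function $h$ that equals $\operatorname{Re}\Lambda$ on $\Omega$.

Since $h\not\equiv0$, its derivative $\partial h/\partial\operatorname{Im}z$ has only isolated zeros inside $J$. Suppose it is negative at some point. On a small half-disc $\Omega'$ centred there, with diameter $J'$, we then have $h_n\le-\delta\rho_n\operatorname{Im}z$ for large $n$. Let $\mathcal O$ be the outer function on $\Omega$ with $|\mathcal O|=e^{-U}$. Then

$$|\mathcal O\Phi_n|\le e^{-\delta\rho_n\operatorname{Im}z}\quad\text{on }\Omega'.$$

If uniformly bounded analytic functions tend to zero pointwise, their boundary values tend to zero weak*. Hence $(\mathcal O\Phi_n)^l\to0$ weak* in $L^\infty(J')$ for every integer $l\ge1$.

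Fix $R_0\in(0,1)$ and restrict to the set $J'\cap\{R\le R_0\}$. There $1/\mathcal O$ and $w^0$ are bounded, so $w_n^l\to0$ weak* by (22). By (7), the values $w_n$ lie in the closed disc $\{|w|\le R_0|1-w|\}$, which contains $0$ and lies in $\operatorname{Re}w<1/2$. On this disc $\log(1-w)$ is a uniform limit of polynomials without constant term. Thus $\log(1-w_n)\to0$ weak*, and (7) gives $\xi(x_n,t_n;\cdot)\to1/2$ weak* on that set.

Where $\partial h/\partial\operatorname{Im}z$ is positive, exchange $m_+$ and $m_-$, which replaces $\Phi$ by $1/\Phi$. Countably many of the sets so obtained cover almost all of $\Sigma$. By (A), $\xi_Q(0;\cdot)=1/2$ almost everywhere on $\Sigma$. Replacing $x_n$ by $x_n+y$ does not change $\Lambda$, so the same holds at every $y$. This proves Step 1.

*Step 2. If $x_n/\rho_n\to\alpha\ne0$, then $\Lambda$ is not constant.*

We may assume $t_n/\rho_n\to\alpha'$. By (20) and (A), as $z\to i\infty$,

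$$-\frac{\Lambda(z)}{2\sqrt{-z}}=\begin{cases}\alpha+O(1/|z|)&\text{for SWW},\\ \alpha+4\alpha'z+O(|\alpha'|+1/|z|)&\text{for KdV}.\end{cases}$$

In both cases $\Lambda$ is unbounded.

*Step 3. For each $z\in\mathbb C_+$, as $|x|+|t|\to\infty$,*

$$\log\Phi(x,t;z)=-2\big[K(z)(x-ct)-\Theta(z)t\big]+o(|x|+|t|). \tag{23}$$

Let $L$ be the period of $p$, with $L=1$ if $p=0$. Put $f(x,t)=L^{-1}\int_0^L\log\Phi(x+y,t;z)\,dy$. By (20), $f$ is Lipschitz and $f-\log\Phi$ is bounded.

Given $s_n\to\infty$, pass to a subsequence with $\sum s_n^{-1/2}<\infty$. For fixed $j$ and $\alpha'$, the set of $\alpha$ with $|s_n\alpha-X_j(s_n\alpha')|\le s_n^{1/2}$ has measure $2s_n^{-1/2}$. By the Borel-Cantelli lemma, almost every $(\alpha,\alpha')$ satisfies $\alpha\ne0$ and

$$|s_n\alpha-X_j(s_n\alpha')|\to\infty\quad\text{for all }j.$$

For such a point, Steps 1 and 2 and (19) show that every limit profile along $(s_n\alpha,s_n\alpha')$ is a translate of $p$. By (A) and (B), $g$ and $B$ converge together with the potential. Hence, by (8),

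$$\nabla f(s_n\alpha,s_n\alpha')\to-\big(\langle1/g_p\rangle,\langle B_p/g_p\rangle\big)=(-2K,\ 2cK+2\Theta).$$

The functions $f(s_n\alpha,s_n\alpha')/s_n$ are equi-Lipschitz and tend to zero at the origin. Their gradients converge almost everywhere to this constant vector, so the functions converge locally uniformly to the corresponding linear function. This proves (23).

It remains to treat $x_n/\rho_n\to0$. Then (23) gives $\Lambda=\pm2(cK+\Theta)$. This is unbounded near $-1/4$ for SWW and at $i\infty$ for KdV, so Step 1 applies again. We have proved the following.

**Theorem 3.** *Every limit profile of $q$ is reflectionless on $\Sigma$.*

## 4. Resolution into soliton-cnoidal wave interaction solutions

**Velocities.** Fix $j$ and consider the square with vertices $E_j\pm\epsilon$ and $E_j\pm i\epsilon$. The functions $m_\pm^0$ are meromorphic off $\Sigma$. Let $y_\pm(z)=(1,\pm m_\pm^0)^T$, multiplied by $z-E_j$ if there is a pole at $E_j$. For small $\epsilon$ these vectors are analytic and nonzero on the closed square, which avoids $\Sigma$ and the pole of $B$. Put $\rho=|X_j(t)|+|t|$ and

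$$\varphi_\pm(z)=\log\big|T(X_j(t),t;z)\,y_\pm(z)\big|,\qquad \lambda(z)=\kappa(z)\,(X_j(t)-ct)-t\operatorname{Re}\Theta(z).$$

The functions $\varphi_\pm\pm\lambda$ are subharmonic and symmetric under conjugation. Since $\Psi_\pm^2=\Phi^{\pm1}g/g^0$, Eq. (23) shows that $(\varphi_\pm\pm\lambda)/\rho\to0$ at each nonreal $z$ as $|t|\to\infty$. By (21) and (A), these quotients are at most $C/|\operatorname{Im}z|$.

The square meets the real axis in right-angled corners. So the harmonic measure of its boundary, seen from $E_j$, has density $O(|\operatorname{Im}z|)$. The sub-mean value inequality and Fatou's lemma now give

$$\varphi_\pm(E_j)\pm\lambda(E_j)\le o(\rho).$$

At $z=E_j$, both vectors $Ty_\pm$ are fixed nonzero multiples of $(\psi_j,\psi_{j,x})$. Thus $\varphi_\pm(E_j)\ge-C$ by (18), and so $\lambda(E_j)=o(\rho)$. Since $\kappa(E_j)>0$, we obtain

$$X_j(t)=V(E_j)\,t+o(|t|). \tag{24}$$

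**Solitons with a common velocity.** On zero background, $V=1/(1+4E)$ for SWW and $V=-4E$ for KdV. Both are injective.

On a cnoidal background, suppose that $V=V_0$ at $n$ points of $\mathbb R\setminus\Sigma$. The function $(V_0-c)\kappa-\Theta$ vanishes at these points and at $e_1,e_2,e_3$. This gives $n+1$ disjoint open intervals outside $\Sigma$ with zeros at both ends. For SWW, the derivative of this function is

$$\frac{(V_0-c)(E-\langle\mu\rangle)(E+\frac14)^2-c\,[(Y^2)'(E+\frac14)-2Y^2]}{2Y\,(E+\frac14)^2}.$$

The numerator has degree at most three and is nonzero at $-1/4$. At most one of the intervals contains $-1/4$, so Rolle's theorem gives $n\le3$. For KdV the derivative is $[(V_0-c)(E-\langle\mu\rangle)-4(Y^2)']/(2Y)$. Its numerator has degree two and there is no pole, so $n\le1$.

If $|t_n|\to\infty$, then by (24) all eigenvalues in (19) have the same velocity. Their number is therefore at most three, and Theorems 1 and 3 identify the limit profile. This yields our main result. To state it, write

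$$d_\ell(f,\mathcal A)=\inf_{S\in\mathcal A}\ \sup_{|x|\le\ell}|f(x)-S(x)|.$$

**Theorem 4.** *Let $q_0=b+v$, where $b$ is any wave of the form (11) and $v\in H^1(\mathbb R)$ is of any size. Assume $-1/4\notin\sigma(H_{q_0})$, and let $q$ solve the SWW-AKNS equation (5). Then:*

1. *Each eigenvalue $E_j\notin\Sigma$ carries a soliton whose position satisfies $X_j(t)/t\to V(E_j)$ as $t\to\pm\infty$, with $V$ given by (9).*

2. *Every sequence $(x_n,t_n)$ with $|t_n|\to\infty$ has a subsequence along which $q(x_n+\cdot,t_n)$ converges locally uniformly to a member of $\mathcal S(F)$. Here $F$ consists of the $E_j$ for which $x_n-X_j(t_n)$ stays bounded. The function $V$ is constant on $F$, and $|F|\le3$.*

3. *Let $\mathcal A$ be the union of $\mathcal S(F)$ over all sets $F\subset\{E_j\}$ on which $V$ is constant, including $F=\emptyset$. For every $\ell>0$,*

$$\lim_{|t|\to\infty}\ \sup_{y\in\mathbb R}\ d_\ell\big(q(y+\cdot,t),\mathcal A\big)=0.$$

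*The same holds for classical KdV solutions, without the condition at $-1/4$ and with $|F|\le1$.*

Part 3 follows from part 2 by contradiction. If the velocities are distinct, only cnoidal waves and one-soliton-cnoidal waves, the type studied in [1], can occur. In two cases the conclusion takes a simple form on the whole line.

*Case 1: zero background.* Write $E_j=-\kappa_j^2$ with $\kappa_1>\kappa_2>\cdots$, and set $\kappa_{N+1}=0$ if there are only $N$ eigenvalues. Each limit profile with $|t_n|\to\infty$ is zero or a single soliton. By (18), the centre of that soliton is $\lim(X_j(t_n)-x_n)$. Apply part 2 at points where the remainder below is nearly largest, and also at $x_n=X_{N+1}(t_n)$. This gives

$$\lim_{|t|\to\infty}\Big\|q(\cdot,t)+\sum_{j=1}^N2\kappa_j^2\operatorname{sech}^2\big(\kappa_j(\cdot-X_j(t))\big)\Big\|_{L^\infty(\mathbb R)}=2\kappa_{N+1}^2. \tag{25}$$

If there are infinitely many solitons, the right side tends to zero as $N\to\infty$.

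*Case 2: cnoidal background without isolated eigenvalues.* By part 3, $q(\cdot,t)$ is within $o(1)$ of some $p(\cdot-\theta_n)$ on $[(n-1)L,(n+1)L]$, uniformly in $n$. Neighbouring windows share a full period, so $\theta_{n+1}-\theta_n=o(1)$ modulo $L$. Linear interpolation produces a phase $\theta(x,t)$ with

$$\|q(\cdot,t)-p(\cdot-\theta(\cdot,t))\|_\infty+\|\theta_x(\cdot,t)\|_\infty\to0.$$

**Stability.** Let $b\in\mathcal S(F)$ and $v_n\to0$ in $H^1$. Consider the corresponding solutions at arbitrary times, translated by arbitrary amounts. The bounds (16) and (17) are uniform in $n$, so a subsequence converges locally uniformly to some $Q$, as in Section 3.

By (12), (16) and $R\le1$, we have $\int_\Sigma R_n\,dE\to0$. Hence $Q$ is reflectionless on $\Sigma$, by (7) and (A). The spectra lie within $\|v_n\|_\infty$ of $\Sigma\cup F$, so $\Sigma\subset\sigma(H_Q)\subset\Sigma\cup F$. Theorem 1 and an argument by contradiction give the last result.

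**Theorem 5.** *Let $b\in\mathcal S(F)$, with $-1/4\notin\Sigma\cup F$ in the SWW case. For all $\epsilon,\ell>0$ there is $\delta>0$ such that $\|v\|_{H^1}<\delta$ implies*

$$\sup_{(y,t)\in\mathbb R^2}d_\ell\Big(q(y+\cdot,t),\ \bigcup_{F'\subset F}\mathcal S(F')\Big)<\epsilon.$$

## 5. Summary and discussions

The waves generated by the nonlocal symmetry of [1] attract all of their non-resonant $H^1$ perturbations, in the uniformly local sense of Theorem 4. They are also stable in the sense of Theorem 5. Compared with [10], the resolution needs no weighted decay, allows infinitely many solitons, and is uniform in all space-time directions. Compared with [11], it treats large perturbations, allows any number of solitons in the unperturbed wave, and proves convergence as well as stability.

For KdV, Steps 1 and 2 give a more general statement, because $\Lambda$ is then unbounded in every direction. For any bounded classical solution, all weak* limit profiles are reflectionless on every open interval where $\log(1-R^2)$ is locally integrable. This answers the KdV form of the question in [14] under a local Szegő condition.

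The method gives no rate of convergence and no formula for the phases, both of which [10] provides under stronger hypotheses. Our stability statement is also qualitative, unlike that of [11]. Convergent soliton phases should not be expected without weights, since slowly decaying tails can displace a KdV soliton logarithmically [12]. The resonant case $-1/4\in\sigma(H_{q_0})$ is not covered.
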